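\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}

\title{The density of generalized happy numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replace a positive integer by the sum of the $e$-th powers of its digits in
base~$b$, and repeat. Guy asked whether the integers that reach~1 have a
density. We settle this for all $e$ and~$b$, for every cycle, and for general
digit weights: the integers attracted to a cycle always have positive lower
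density, and they have a density only if they form a residue class. The
extreme local densities are asymptotically periodic on the $\log^*$ scale,
which makes the lower and upper densities computable. No machine computation
is used.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Take a positive integer, add the squares of its decimal digits, and keep doing
the same with the result. The sequence ends either in the fixed point~1 or in
the cycle $4,16,37,58,89,145,42,20$. In the first case the starting number is
called \emph{happy}. In Problem~E34 of~\cite{Guy}, Guy asks about the density
of the happy numbers and of their analogues for other exponents and bases.

We work in the setting of Gilmer~\cite{Gilmer}. Fix a base $b\geq2$ and integer
weights $h(0)=0$, $h(1)=1$ and $h(2),\dots,h(b-1)\geq1$. If $n$ has the digits
$d_0,d_1,\dots$ in base~$b$, put
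\[
  H(n)=h(d_0)+h(d_1)+\dotsb .
\]
The main example is $h(d)=d^e$. Since $H(n)=O(\log n)$, every orbit in
$\N=\{1,2,\dots\}$ ends in one of finitely many cycles. The integers that end in
a given cycle form its \emph{basin}. We call $A\subset\N$ \emph{invariant} if it
is a union of basins, which means that $n\in A$ if and only if $H(n)\in A$. We
write $\dl(A)$ and $\du(A)$ for its lower and upper density.

Some invariant sets have a density for a trivial reason. Indeed,
$H(n)\equiv n\pmod D$ for
\[
  D=\gcd\bigl(b-1,\ h(2)-2,\ \dots,\ h(b-1)-(b-1)\bigr),
\]
so the residue classes modulo~$D$ are invariant. For other sets there is cause
for doubt. The map~$H$ sends most $k$-digit numbers into a window of width of
order~$\sqrt k$ around a fixed multiple of~$k$. Such a window fixes about half
of the digits of its elements, so its image is again a window of square-root
width. The iteration therefore never averages over a long range. Our main
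result says that the resulting oscillations never cancel.

\begin{theorem}
\label{thm:main}
Let $A$ be a non-empty invariant set. Then $\dl(A)>0$, and $\dl(A)=\du(A)$ if
and only if $A$ is a union of residue classes modulo~$D$. In particular, the
basin of a cycle has a density if and only if no other cycle lies in the same
residue class modulo~$D$.
\end{theorem}

For example, for squares we have $D=1$ if $b$ is even and $D=2$ if $b$ is odd,
and in the latter case $(b^2+1)/2$ is an odd fixed point different from~1. So in
every base, either all numbers are happy, as for $b=2$ and $b=4$, or the happy
numbers have no density. For cubes in base~10 we have $D=3$. Of the nine
cycles~\cite{GT}, only the fixed point~153 is alone in its class, so the other
eight basins have no density.

The second result describes the size of the oscillations. Cut
$\{0,\dots,b^{2k}-1\}$ into $b^k$ intervals of length~$b^k$, and let $m_k^-$
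and~$m_k^+$ be the smallest and the largest proportion of such an interval that
lies in~$A$.

\begin{theorem}
\label{thm:periodic}
For every invariant set~$A$ there are continuous functions
$F^\pm\colon[1,\infty)\to[0,1]$ with $F^\pm(b^{2x})=F^\pm(x)$ for all $x\geq1$,
such that
\[
  |m_k^\pm-F^\pm(k)|\leq C\,\frac{\log(2k)}{\sqrt k}\qquad(k\geq1),
\]
where $C$ can be computed from $b$ and~$h$. Moreover $\dl(A)=\min F^-$ and
$\du(A)=\max F^+$, and these two numbers are computable.
\end{theorem}

It does not help to average logarithmically, or to restrict to the primes.

\begin{corollary}
\label{cor:main}
The lower and upper logarithmic densities of an invariant set~$A$ are $\dl(A)$
and~$\du(A)$. If all elements of~$A$ are coprime to~$D$, as for the basin of~1,
then the lower and upper relative densities of~$A$ in the primes are
$\dl(A)D/\varphi(D)$ and $\du(A)D/\varphi(D)$.
\end{corollary}

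Much of the literature on Guy's problem concerns runs of consecutive happy
numbers \cite{ES,Pan}. The main work on the density is that of
Gilmer~\cite{Gilmer}. He showed that a sufficiently long interval in which $A$ is
dense gives a lower bound on~$\du(A)$. By computer search he obtained
$\du>0.18577$ and $\dl<0.1138$ for the classical happy numbers, and he showed that
the eight basins mentioned above have no density. He also reports that Moews has
announced the bounds $0.002937<\dl<0.1217$ and $0.1962<\du<0.38$ in the classical
case. Each of these results rests on a computation for one map~$H$. As far as we
know, there was no criterion for the existence of the density in general, and
positivity had been announced only in the classical case. We do not improve the
numerical bounds, since the algorithm behind Theorem~\ref{thm:periodic} is far
too slow to be run.

Our strategy comes from the analysis of group Russian roulette by van de Brug,
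Kager and Meester~\cite{BKM}. They follow a shrinking process through a sequence
of intervals. The probabilities of missing the next interval are summable over
the rounds, and a coupling makes processes from nearby starting points collide.
Hence the outcome is an asymptotically periodic function of the starting point,
and a hill and a valley computed at a finite scale persist forever. (Gilmer's
earlier argument also propagates a computed interval with summable losses.) We
use this scheme for the positivity and for Theorem~\ref{thm:periodic}.

To prove non-convergence for all~$H$ at once we cannot compute a hill and a
valley, and we use the summability in the opposite direction. If the density
exists, then the deviation from it at a finite scale is at most the sum of the
errors made at all higher scales. This gives a square-root rate of convergence,
which sharpens Gilmer's observation that convergence would have to be fast. The
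new step is to feed this rate back into the iteration. It becomes an exponential
rate one level lower, and this continues the generating function of~$A$
analytically across the unit circle. A theorem of Szeg\H{o} then forces $A$ to be
periodic.

Section~\ref{sec:prelim} contains the coupling and the other basic estimates.
The two parts of Theorem~\ref{thm:main} are proved in
Sections~\ref{sec:nonconv} and~\ref{sec:positive}, Theorem~\ref{thm:periodic} in
Section~\ref{sec:periodic}, and Corollary~\ref{cor:main} in
Section~\ref{sec:primes}.

\section{Coupling and renewal estimates}
\label{sec:prelim}

\subsection{Blocks and coupling}

Let $X_k$ be the total weight of the first~$k$ terms of a sequence of
independent uniform digits, with $X_0=0$. Write $\mu>0$ and $\sigma^2>0$ for the
mean and variance of~$X_1$, and $M=\max h$. Then $0\leq X_k\leq Mk$. Using the
weights $M$, 1 and~0 only, we see that
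\begin{equation}
\label{eq:support}
  \PP(X_k=n)>0\qquad\text{for all integers $0\leq n\leq M(k-M)$}.
\end{equation}
We also have $H(w)\leq M(1+\log_b w)$ for $w\geq1$. The letter~$C$ and the
constants in the $O$-notation depend only on $b$ and~$h$, and may change from
line to line.

Throughout, $f\colon\{0,1,2,\dots\}\to\{0,1\}$ is a function with $f\circ H=f$.
The indicator of an invariant set is such a function, and so is $1-f$. Since
$H(bn)=H(n)$, we have $f(bn)=f(n)$. For integers $w,k,a\geq0$ we define
\[
  B(w,k)=\{wb^k,\dots,(w+1)b^k-1\},\qquad u_k(a)=\E f(a+X_k),
\]
and we call $B(w,k)$ a \emph{block}. If $n$ is uniform on this block, then $H(n)$
has the law of $H(w)+X_k$. Hence
\begin{equation}
\label{eq:block}
  b^{-k}\sum_{n\in B(w,k)}f(n)=u_k(H(w)).
\end{equation}

The first lemma says that the orbits from two blocks with nearly the same value
of~$H(w)$ can be made to collide after one round. It is a standard coupling
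estimate for random walks, see~\cite{Lindvall}.

\begin{lemma}
\label{lem:coupling}
For $k\geq1$ we have
$\sum_{n\in\Z}|\PP(X_k=n+1)-\PP(X_k=n)|\leq2\sqrt{b/k}$. Consequently, for all
$a,a',l\geq0$,
\begin{equation}
\label{eq:lip}
  |u_{k+l}(a')-u_k(a)|\leq\bigl(|a-a'|+Ml\bigr)\sqrt{b/k}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on the set of positions that carry a digit 0 or~1, and on the digits in
the other positions. If this set has $N$ elements, then $X_k$ is a constant plus
a binomial variable with parameters $N$ and~$1/2$. By unimodality, the sum in the
lemma for this conditional law is twice the largest binomial probability, which
is at most $2(N+1)^{-1/2}$. Now $N$ is binomial with parameters $k$ and~$2/b$, so
$\E(N+1)^{-1}\leq b/k$. The first claim follows from Jensen's inequality.

It follows that $a+X_k$ and $a'+X_k$ can be coupled so that they differ with
probability at most $|a-a'|\sqrt{b/k}$. This is~\eqref{eq:lip} for $l=0$. For
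general~$l$, use that $u_{k+l}(a')$ is an average of values $u_k(a'+i)$ with
$0\leq i\leq Ml$.
\end{proof}

For real $x\geq1$, put $\rho(x)=x^{-1}\sum_{0\leq n<x}f(n)$.

\begin{corollary}
\label{cor:rho}
As $x\to\infty$ we have $\rho(x)=u_k(0)+o(1)$, where $k=\floor{\log_b x}$.
\end{corollary}

\begin{proof}
Let $t=\ceil{\log_b k}$. Apart from at most $b^{k-t}\leq x/k$ points, the integers
in $[0,x)$ form a union of blocks $B(w,k-t)$ with $w<b^{t+1}$. Here
$H(w)\leq M(t+1)$, so by \eqref{eq:block} and~\eqref{eq:lip} the mean of~$f$ on
each of these blocks is $u_k(0)+O(t/\sqrt k)$.
\end{proof}

\subsection{One round of the iteration}

After one round, the uniform law on a block has become the law of $a+X_k$. The
next lemma writes most of this law as a mixture of uniform laws on much smaller
blocks, so that the step can be repeated.

\begin{lemma}
\label{lem:round}
Let $k\geq1$ and $a,j\geq0$. There are numbers $c_w$ with
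$0\leq c_w\leq\PP(a+X_k\in B(w,j))$, such that $\eta=1-\sum_{w\geq0}c_w$
satisfies
\[
  0\leq u_k(a)-\sum_{w\geq0}c_w\,u_j(H(w))\leq\eta\leq 2b^j\sqrt{b/k}.
\]
In particular, $c_w=0$ unless $wb^j\leq a+Mk$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $a+X_k$, and put $c_w=b^j\min\{\nu(n):n\in B(w,j)\}$.
Subtracting from~$\nu$ the uniform measure of mass~$c_w$ on each block leaves a
non-negative measure of mass~$\eta$. Together with~\eqref{eq:block}, this gives
the first two inequalities. The mass left on a block is at most $b^j$ times the
sum of $|\nu(n+1)-\nu(n)|$ over consecutive points of the block. Summing over the
blocks and applying Lemma~\ref{lem:coupling} gives the bound on~$\eta$.
\end{proof}

\subsection{Renewal estimates}

Let $\psi(z)=\E z^{X_1}$, a polynomial with $\psi(1)=1$ and $\psi'(1)=\mu$. We
need the renewal theorem for $(X_k)$ in a form that is analytic in a discount
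parameter.

\begin{lemma}
\label{lem:renewal}
There are $\theta>0$ and functions $r_0,r_1,\dots$, analytic in the disc
$|\zeta-1|<\theta$, such that $|r_n(\zeta)|\leq C(1+\theta)^{-n}$ and, for real
$\zeta\in[1,1+\theta)$,
\begin{equation}
\label{eq:renewal}
  \sum_{k\geq0}\PP(X_k=n)\,\psi(\zeta)^{-k}
  =\frac{\psi(\zeta)}{\psi'(\zeta)}\,\zeta^{-n-1}+r_n(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi(\zeta)-\psi(z)=(\zeta-z)Q(\zeta,z)$, where $Q$ is a polynomial and
$Q(\zeta,\zeta)=\psi'(\zeta)$. If $|z|\leq1$ and $z\neq1$, then
$\operatorname{Re}\psi(z)<1$ because $h(1)=1$. Since also $Q(1,1)=\mu$, the
polynomial $Q(1,z)$ has no zero in the closed unit disc. So we can choose
$\theta>0$ such that $Q$ has no zero on the compact set $|\zeta-1|\leq\theta$,
$|z|\leq1+\theta$. We have
\[
  \frac{\psi(\zeta)}{\psi(\zeta)-\psi(z)}
  =\frac{\psi(\zeta)}{\psi'(\zeta)}\,\frac1{\zeta-z}
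  +\frac{\psi(\zeta)}{Q(\zeta,\zeta)Q(\zeta,z)}\,
   \frac{Q(\zeta,\zeta)-Q(\zeta,z)}{\zeta-z}.
\]
The last fraction is a polynomial, so the second term on the right is analytic
near this compact set. Let $r_n(\zeta)$ be its coefficient of~$z^n$. The bound
on~$r_n$ is Cauchy's estimate. For real $\zeta>1$ and $|z|\leq1$, the left hand
side equals $\sum_k\psi(z)^k\psi(\zeta)^{-k}$, and comparing coefficients
gives~\eqref{eq:renewal}. The case $\zeta=1$ follows by monotone convergence.
\end{proof}

\begin{corollary}
\label{cor:renewal}
For every $g\colon\{0,1,2,\dots\}\to[-1,1]$ and every real $x\geq1$,
\[
  \Bigl|\sum_{0\leq n<x}g(n)-\mu\sum_{0\leq k<\floor{x/\mu}}\E g(X_k)\Bigr|
  \leq C\sqrt x.
\]
\end{corollary}

\begin{proof}
Let $T=\min\{k:X_k\geq x\}$. By~\eqref{eq:renewal} with $\zeta=1$,
\[
  \E\sum_{k<T}g(X_k)=\sum_{0\leq n<x}g(n)\sum_{k\geq0}\PP(X_k=n)
  =\frac1\mu\sum_{0\leq n<x}g(n)+O(1).
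\]
It remains to show that $\E|T-x/\mu|=O(\sqrt x)$. This follows from
$x\leq X_T<x+M$ and Wald's identities, which give $\mu\,\E T\leq x+M$ and
$\E(X_T-\mu T)^2=\sigma^2\,\E T$.
\end{proof}

\section{Non-convergence}
\label{sec:nonconv}

A union of residue classes clearly has a density. Here we prove the converse.

\begin{theorem}[Non-convergence]
\label{thm:nonconv}
If an invariant set has a density, then it is a union of residue classes
modulo~$D$.
\end{theorem}

In this section, $f$ is the indicator of an invariant set with density~$\delta$,
and we write
\[
  g=f-\delta,\qquad G(x)=\sum_{0\leq n<x}g(n).
\]
Thus $G(x)=o(x)$. By~\eqref{eq:block} with $w=0$,
\begin{equation}
\label{eq:levels}
  \E g(X_k)=b^{-k}G(b^k).
\end{equation}
The idea is to use this identity twice. First it expresses $G(x)/x$ as an average
of the same quantity at exponentially larger arguments, up to a small error.
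Adding up the errors gives a rate for~$G$. We then insert this rate on the right
of~\eqref{eq:levels} to see that the left hand side is exponentially small.

\begin{lemma}
\label{lem:rate}
We have $G(x)=O(\sqrt x)$.
\end{lemma}

\begin{proof}
The function $\varepsilon(x)=\sup_{y\geq x}|G(y)|/y$ is non-increasing and tends
to~0. Apply Corollary~\ref{cor:renewal} to~$g$. The terms with $k<\sqrt x$
contribute $O(\sqrt x)$. There are at most $x/\mu$ other terms, and
by~\eqref{eq:levels} each has absolute value at most $\varepsilon(b^{\sqrt x})$.
Hence
\[
  |G(x)|/x\leq\varepsilon\bigl(b^{\sqrt x}\bigr)+C/\sqrt x.
\]
The right hand side is non-increasing in~$x$, so it also bounds~$\varepsilon(x)$.
For large~$x$ we have $b^{\sqrt x}\geq4x$, and therefore
$\varepsilon(x)\leq\varepsilon(4x)+C/\sqrt x$. Iterating gives
$\varepsilon(x)\leq\varepsilon(4^rx)+2C/\sqrt x$ for every~$r$, and we let
$r\to\infty$.
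\end{proof}

\begin{lemma}
\label{lem:continuation}
The power series $\sum_{n\geq0}g(n)y^n$ extends analytically from the open unit
disc to a neighbourhood of $y=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:levels} and Lemma~\ref{lem:rate}, $\E g(X_k)=O(b^{-k/2})$. So
\[
  V(t)=\sum_{k\geq0}\E g(X_k)\,t^k
\]
is analytic for $|t|<\sqrt b$. Let $\Phi(\zeta)=\sum_{n\geq0}g(n)\zeta^{-n-1}$,
which is analytic for $|\zeta|>1$. Take a real $\zeta\in(1,1+\theta)$,
multiply~\eqref{eq:renewal} by~$g(n)$ and sum over~$n$. All sums converge
absolutely, and we obtain
\[
  \Phi(\zeta)=\frac{\psi'(\zeta)}{\psi(\zeta)}
  \Bigl(V\bigl(1/\psi(\zeta)\bigr)-\sum_{n\geq0}g(n)r_n(\zeta)\Bigr).
\]
Since $\psi(1)=1$ and $\sqrt b>1$, the right hand side is analytic in a small disc
around $\zeta=1$. By the identity theorem it agrees with~$\Phi$ on the part of
this disc where $|\zeta|>1$. Now put $y=1/\zeta$.
\end{proof}

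We will apply the following classical result~\cite{Szego}; see
also~\cite[Chapter~11]{Remmert}.

\begin{theorem}[Szeg\H{o}]
\label{thm:szego}
Let $(a_n)$ be a sequence that takes finitely many values. If $\sum a_ny^n$
extends analytically from the open unit disc to a neighbourhood of a point on the
unit circle, then $(a_n)$ is eventually periodic.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:nonconv}]
By Lemma~\ref{lem:continuation} and Theorem~\ref{thm:szego}, there is a periodic
function~$\tilde f$ on~$\Z$ that agrees with~$f$ at all large integers. Let $q$ be
its least period. We show that $q$ divides~$D$.

The relation $\tilde f(bn)=\tilde f(n)$ holds for large~$n$, hence for all~$n$.
With $q'=q/\gcd(q,b)$ it gives
$\tilde f(n+q')=\tilde f(bn+bq')=\tilde f(bn)=\tilde f(n)$. So $\gcd(q,b)=1$, and
we can choose $\lambda\geq1$ with $b^\lambda\equiv1\pmod q$. For a digit~$d$,
$i\in\{0,1\}$ and $c\geq1$, consider
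\[
  n=d\,b^{\lambda c+i}+\sum_{l=0}^{c-1}b^{\lambda l}.
\]
Then $n\equiv c+db^i\pmod q$ and $H(n)=c+h(d)$. From $f(n)=f(H(n))$ we get
$\tilde f(c+db^i)=\tilde f(c+h(d))$ for all large~$c$, and so for all~$c$.
Therefore $q$ divides $db^i-h(d)$. The choice $d=i=1$ shows that $q$ divides
$b-1$, and the choice $i=0$ shows that it divides $h(d)-d$ for every~$d$. Thus $q$
divides~$D$.

Finally, for any $n\geq1$ and large~$k$ we have
$f(n)=f(b^kn)=\tilde f(b^kn)=\tilde f(n)$. So $f(n)$ depends only on $n$
modulo~$D$.
\end{proof}

\section{Positivity}
\label{sec:positive}

\begin{theorem}[Positivity]
\label{thm:positive}
Every non-empty invariant set~$A$ has $\dl(A)>0$.
\end{theorem}

Let $f$ be the indicator of~$A$, and put
\[
  \ell_k=\min\{u_k(a):0\leq a\leq2Mk\}.
\]
The range of~$a$ is wide enough to be reproduced by Lemma~\ref{lem:round}. We
follow the process down to a bounded scale, losing a summable fraction of the mass
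on the way. At that scale it is enough to know that $\ell_k$ is not zero.

\begin{lemma}
\label{lem:nonzero}
We have $\ell_k>0$ for all large~$k$.
\end{lemma}

\begin{proof}
Fix $w\geq1$. Since $A$ is closed under multiplication by~$b$, it contains some
$n\geq H(w)$. By~\eqref{eq:support}, $u_i(H(w))>0$ for all large~$i$, which means
that $B(w,i)$ meets~$A$.

Given a large real~$y$, choose $i$ with $10b^i\leq y<10b^{i+1}$ and put
$w=\ceil{y/b^i}$. Then $B(w,i)\subset[y,6y/5]$, and $w$ takes only finitely many
values as $y$ varies. So $A$ meets $[y,6y/5]$ for all large~$y$.

Now let $0\leq a\leq2Mk$ and $y=a+Mk/4$. If $k$ is large, then so is~$y$, and
$6y/5\leq a+7Mk/10\leq a+M(k-M)$. By~\eqref{eq:support}, $u_k(a)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Apply Lemma~\ref{lem:round} with $0\leq a\leq2Mk$ and
$j=j(k)=\floor{\frac25\log_b k}$. Then $\eta\leq2\sqrt b\,k^{-1/10}$. If $c_w>0$,
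then $w\leq3Mk/b^j\leq Cb^{3j/2}$, so $H(w)\leq2Mj$ when $k$ is large. Hence, for
large~$k$,
\begin{equation}
\label{eq:harnack}
  \ell_k\geq\bigl(1-2\sqrt b\,k^{-1/10}\bigr)\,\ell_{j(k)}.
\end{equation}
Choose $K$ so large that \eqref{eq:harnack} and $j(k)\leq k/2$ hold for $k\geq K$,
that $\ell_j>0$ for $j\geq j(K)$, and that
$2\sqrt b\,\sum_{r\geq0}(2^rK)^{-1/10}\leq1/2$.

Starting from any $k\geq K$, apply~\eqref{eq:harnack} until the index drops
below~$K$. Listed in increasing order, the indices at which it was applied are at
least $K,2K,4K,\dots$, so the product of the factors is at least~$1/2$. The final
index lies in $[j(K),K)$. Therefore
\[
  u_k(0)\geq\ell_k\geq\tfrac12\min\{\ell_j:j(K)\leq j<K\}>0
  \qquad\text{for all $k\geq K$},
\]
and the theorem follows from Corollary~\ref{cor:rho}.
\end{proof}

Theorems \ref{thm:nonconv} and~\ref{thm:positive} give Theorem~\ref{thm:main}.
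For its last statement, note that a basin lies in one residue class modulo~$D$,
and fills this class precisely when the class contains no other cycle.

\section{Periodicity and continuity}
\label{sec:periodic}

\subsection{The limit functions}

We prove the statements about $m_k^-$ in Theorem~\ref{thm:periodic}. Those about
$m_k^+$ follow on replacing $f$ by $1-f$. By~\eqref{eq:block}, we have to study
\[
  m_k=\min\{u_k(H(w)):0\leq w<b^k\}.
\]
Write $\omega(x)=\log(2x)/\sqrt x$. We need two propositions. The first compares
neighbouring values of~$k$, and the second compares scales that are one round
apart. Their proofs use only Lemmas \ref{lem:coupling} and~\ref{lem:round} and
Chebyshev's inequality, so all constants in this section can be computed from $b$
and~$h$.

\begin{proposition}
\label{prop:near}
If $k\geq1$, $s\geq0$ and $0\leq a\leq Mk+s$, then
$u_k(a)\geq m_k-C(1+s)/\sqrt k$. Moreover, $|m_{k+1}-m_k|\leq C/\sqrt k$.
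\end{proposition}

\begin{proposition}
\label{prop:far}
For $j\geq1$, let $I_j$ be the set of integers in $[b^{2j},b^{2j+2})$. Then
\begin{enumerate}
\item $|m_k-m_j|\leq C\omega(j)$ for all $k\in I_j$;
\item $u_k(0)\leq m_j+C\omega(j)$ for some $k\in I_j$.
\end{enumerate}
\end{proposition}

We first deduce the theorem, and prove the propositions in
Section~\ref{sec:proofs}.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
For real $x\geq1$ put $m(x)=m_{\floor x}$ and $\tau(x)=b^{2x}$, and let $\tau^r$
be the $r$-th iterate of~$\tau$. Since $\floor{\tau(x)}\in I_{\floor x}$,
Proposition~\ref{prop:far}(1) gives
\[
  |m(\tau(x))-m(x)|\leq C\omega(x).
\]
We have $\tau(x)\geq4x$, and $\omega(y)\leq C(x/y)^{1/4}\omega(x)$ for $y\geq x$.
So the errors are summable along the orbit of~$x$, and $m\circ\tau^r$ converges
uniformly on $[1,\infty)$ to a function~$F$ with
\begin{equation}
\label{eq:F}
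  F\circ\tau=F,\qquad |m(x)-F(x)|\leq C\omega(x).
\end{equation}
By Proposition~\ref{prop:near}, the jumps of the step function $m\circ\tau^r$ are
at most $C2^{-r}$. Hence the uniform limit~$F$ is continuous.

Because $F\circ\tau=F$, the function~$F$ takes all its values on each interval
$[x,\tau(x)]$. So it attains its minimum, and \eqref{eq:F} gives
\begin{equation}
\label{eq:compute}
  \Bigl|\min F-\min_{k\leq j\leq b^{2k}}m_j\Bigr|\leq C\omega(k)
  \qquad(k\geq1).
\end{equation}
In particular $\liminf m_k=\min F$. Next, $u_k(0)\geq m_k$ by definition, so
Proposition~\ref{prop:far}(2) shows that $\liminf u_k(0)=\liminf m_k$. By
Corollary~\ref{cor:rho} we conclude that $\liminf\rho(x)=\min F$.

Membership of~$A$ is decided by iterating~$H$ until a cycle is reached. So the
rational numbers~$m_j$ can be computed, and \eqref{eq:compute} yields $\min F$ to
any prescribed accuracy.
\end{proof}

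\subsection{Proof of Propositions \ref{prop:near} and~\ref{prop:far}}
\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
The values $H(w)$ with $w<b^k$ are the possible values of~$X_k$.
By~\eqref{eq:support}, one of them is within $s+M^2$ of~$a$, and the first claim
follows from~\eqref{eq:lip}. For $w<b^{k+1}$ we have $H(w)\leq Mk+M$. So
\eqref{eq:lip} and the first claim give $m_{k+1}\geq m_k-C/\sqrt k$. The
inequality $m_{k+1}\leq m_k+C/\sqrt k$ follows by applying~\eqref{eq:lip} to a~$w$
that attains~$m_k$.
\end{proof}

In proving Proposition~\ref{prop:far} we may assume that $j$ is large. We put
$t=\ceil{\log_b j}$, so that $b^{-t}\leq1/j$ and $t/\sqrt j=O(\omega(j))$. For
$k\in I_j$ we will apply Lemma~\ref{lem:round} with blocks of length~$b^{j-t}$,
for which
\begin{equation}
\label{eq:eta}
  \eta\leq2b^{j-t}\sqrt{b/k}\leq C/j.
\end{equation}
The following lemma allows us to steer the process to a prescribed window. Let
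$y_w=(w+\frac12)b^{j+t}$ be the centre of $B(w,j+t)$.

\begin{lemma}
\label{lem:steer}
Let $j$ be large, $k\in I_j$ and $a,w\geq0$. If $|a+\mu k-y_w|\leq\mu+1$, then
$|u_k(a)-u_j(H(w))|\leq C\omega(j)$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality,
\[
  \PP\bigl(a+X_k\notin B(w,j+t)\bigr)\leq\frac{\sigma^2k}{(b^{j+t}/4)^2}
  \leq\frac C{j^2}.
\]
So in Lemma~\ref{lem:round}, the blocks $B(w',j-t)$ outside $B(w,j+t)$ have total
weight at most $C/j^2$. For a block inside it, $w'$ is obtained by appending $2t$
digits to~$w$. Hence $|H(w')-H(w)|\leq2Mt$, and \eqref{eq:lip} gives
$u_{j-t}(H(w'))=u_j(H(w))+O(\omega(j))$. The claim now follows
from~\eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
Let $k\in I_j$. We start with the lower bound on~$m_k$. Take $0\leq a\leq Mk$ in
Lemma~\ref{lem:round}. If $c_w>0$, then $w\leq2Mk/b^{j-t}\leq Cb^{j+t}$, so
$H(w)\leq M(j-t)+Ct$. By both parts of Proposition~\ref{prop:near},
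\[
  u_{j-t}(H(w))\geq m_{j-t}-C\omega(j)\geq m_j-C\omega(j).
\]
Together with~\eqref{eq:eta}, this gives $m_k\geq m_j-C\omega(j)$.

For the upper bound, choose $w_0<b^j$ with $u_j(H(w_0))=m_j$. The interval
\[
  J=[\mu k,\ \mu k+M(k-M)]
\]
has length at least $k/2\geq2b^{2j-2}$. So it contains
$[w_1b^{2j-2},(w_1+1)b^{2j-2}]$ for some integer~$w_1$, and $w_1\leq2Mb^4$. Let
$w_2$ consist of the last $j-t-2$ digits of~$w_0$, and put
$w=w_1b^{j-t-2}+w_2$. Then $y_w\in J$ and
\[
  H(w)=H(w_1)+H(w_2)=H(w_0)+O(t).
\]
By~\eqref{eq:lip}, it follows that $u_j(H(w))\leq m_j+C\omega(j)$. The integer
$a=\floor{y_w-\mu k}$ lies in $[0,M(k-M)]$, so by~\eqref{eq:support} it is the
weight of a number below~$b^k$. Lemma~\ref{lem:steer} now gives
$m_k\leq u_k(a)\leq m_j+C\omega(j)$, which proves~(1).

For~(2), construct $w$ in this way for $k=b^{2j}$, and put $k'=\floor{y_w/\mu}$.
Since $y_w\in J$ and $\mu\geq M/b$, we have $k\leq k'\leq(1+b)k<b^2k$. So
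$k'\in I_j$, and Lemma~\ref{lem:steer} with $a=0$ gives
$u_{k'}(0)\leq m_j+C\omega(j)$.
\end{proof}

\section{Logarithmic density and primes}
\label{sec:primes}

For the primes we use a theorem of Martin, Mauduit and Rivat~\cite{MMR}, which
extends a result of Drmota, Mauduit and Rivat~\cite{DMR} on the ordinary sum of
digits. It applies to integer digit weights with greatest common divisor~1, and
we need only the following weak form. With $L=\log_b x$, as $x\to\infty$ and
uniformly for integers~$n$ coprime to~$D$,
\begin{equation}
\label{eq:MMR}
  \frac{\#\{p\leq x:H(p)=n\}}{\pi(x)}
  =\frac D{\varphi(D)}\,
   \frac{e^{-(n-\mu L)^2/(2\sigma^2L)}}{\sqrt{2\pi\sigma^2L}}+o(L^{-1/2}).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $f$ be the indicator of~$A$, and $k=\floor L$. Partial summation,
Corollary~\ref{cor:rho} and Corollary~\ref{cor:renewal} give in turn
\begin{align*}
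  \sum_{1\leq n<x}\frac{f(n)}n
  &=\int_1^x\rho(y)\,\frac{dy}y+O(1)
   =(\log b)\sum_{0\leq i<k}u_i(0)+o(\log x)\\
  &=\rho(\mu L)\log x+o(\log x).
\end{align*}
As $\mu L$ runs through all large real numbers, the first statement follows.

By the local central limit theorem, the right hand side of~\eqref{eq:MMR} equals
$\frac D{\varphi(D)}\PP(X_k=n)+o(k^{-1/2})$. Fix $T>0$ and sum over the~$n$
coprime to~$D$ with $|n-\mu k|\leq T\sqrt k$. As $x\to\infty$, the sum tends to
the probability that a centred normal variable with variance~$\sigma^2$ lies in
$[-T,T]$. So for large~$T$ these values of~$H(p)$ account for all but an
arbitrarily small proportion of the primes. Now restrict the sum to $n\in A$, and
recall that $p\in A$ if and only if $H(p)\in A$. Letting $x\to\infty$ and then
$T\to\infty$, we obtain
\[
  \frac{\#\{p\leq x:p\in A\}}{\pi(x)}
  =\frac D{\varphi(D)}\,u_k(0)+o(1)
  =\frac D{\varphi(D)}\,\rho(x)+o(1).\qedhere
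\]
\end{proof}

\end{document}
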